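\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\newcommand{\R}{\mathbf R}
\newcommand{\Sp}{\mathbf S^2}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sV}{\mathsf V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\ii}{\mathrm i}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Pinning of Bloch points in the stochastic homogenization\\ of the Landau-Lifshitz-Gilbert equation}
\author{Claude}
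\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak solutions of the three-dimensional Landau-Lifshitz-Gilbert equation are not unique, so the homogenized equation alone does not say how a random ferromagnetic composite evolves. We determine which solution the microstructure selects when the magnetization has point singularities that stay close to hedgehogs. For a class of media that includes two-phase Poisson composites of arbitrarily small contrast, the only possible limit is the solution whose singularities remain at rest, even when a nonzero force acts on them. In that case it is not the solution given by the standard construction in the effective material. At equilibrium there is no restriction on the force: every strictly stable harmonic map with conical singularities of degree $\pm1$ is a limit of local minimizers of the heterogeneous energy.
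\end{abstract}

\section{Introduction}

A permanent magnet is useful because it remains in a state that does not minimize its energy. For composite magnets, whose phases are mixed at a very fine scale, one would like to predict such states and their evolution from the effective coefficients. In the simplest model, the magnetization $u(t,x)\in\Sp$ of a smooth bounded domain $\D\subset\R^3$ solves the Landau-Lifshitz-Gilbert equation
\begin{equation}\label{LLG}
\partial_tu=u\times\mathcal H-\lambda u\times(u\times\mathcal H),\qquad
\mathcal H=\dv\big(a(x/\eps)\nabla u\big)+h(t),\qquad u(0)=u_0,
\end{equation}
with the Neumann boundary condition. Here $\lambda>0$ is the damping, $h$ is a smooth applied field, possibly zero, and $a$ is a random exchange coefficient.

Alouges, de Bouard, Merlet and Nicolas \cite{ABMN} proved, for $h=0$, that weak solutions of \eqref{LLG} converge along subsequences to \emph{some} weak solution of the equation with the constant effective coefficient. As they stress, this equation can have many weak solutions \cite{AS}. The question of which one describes the composite is thus left open. Smooth solutions are unique among weak ones \cite{DS,DIP}, and error estimates are known for them in periodic media \cite{LR,CLS}. The static results \cite{LY,AD,DDI} concern $\Gamma$-limits and global minimizers. To our knowledge, no earlier result identifies the limit when the magnetization has point singularities. These are the \emph{Bloch points}, which mediate magnetization reversal in three dimensions.

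In a homogeneous material, the force that the magnetization exerts on a Bloch point must vanish. This holds for minimizers \cite{BCL}, and for the solutions obtained by Ginzburg-Landau penalization. The non-uniqueness examples of Coron \cite{Co} and of Alouges and Soyeur \cite{AS} oppose the latter to a solution whose singularity stays at rest under a nonzero force; see also \cite{BCGS}. One might expect such solutions to be spurious. However, a soft inclusion of radius $\rho$ changes the energy of a Bloch point by an amount of order $\rho$ over a distance of order $\rho$. The change is invisible in the $\Gamma$-limit, but the force is of order one. Kim and Tchernyshyov \cite{KT} made this observation, on physical grounds, for an atomic lattice. Related effects occur for wiggly energies \cite{ACJ} and for planar vortices \cite{Do}.

We prove that this pinning survives homogenization, however small the contrast is.
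\begin{itemize}
\item Let $V$ be a solution of the homogenized equation whose Bloch points do not move, and whose profiles at these points vary little from hedgehogs. Then $V$ is the only possible limit of \eqref{LLG} with the datum $u_0=V(0)$. After a displacement of this datum by $O(\eps)$, \emph{all} weak solutions are within $O(\sqrt\eps)$ of $V$ with probability close to one (Theorem~\ref{main}).
\item Such solutions exist for a short time for general data with hedgehog singularities (Proposition~\ref{exist}). As soon as a force appears they differ from the penalized solutions of the effective material (Proposition~\ref{GL}). Homogenization and penalization therefore do not commute.
\item Every strictly stable harmonic map with conical singularities of degree $\pm1$ is a limit of local minimizers of the heterogeneous energy, whatever the forces on its singularities (Theorem~\ref{static}).
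\end{itemize}

The proofs rest on an energy barrier of height proportional to $\rho=R\eps$ around a rare soft region of radius $\rho$, where $R$ is a large constant. All homogenization errors, including those of the initial layer, have to be kept below this height. To hold large forces with a small contrast, we surround the soft region by a weak modulation of the medium that extends over many scales and turns any conical profile into a hedgehog.

Section 2 constructs the traps and proves the barrier. Section 3 applies it, first to harmonic maps and then to \eqref{LLG}.

\section{Traps in a random medium}

We write $\|\cdot\|$ for the $L^2$ norm, $P_u$ for the orthogonal projection onto $u^\perp$, and $\dot H^1$ for the space of maps in $L^6(\R^3)$ with gradient in $L^2$. We set $a_\eps=a(\cdot/\eps)$ and $E_\eps(u)=\frac12\int_\D a_\eps|\nabla u|^2$. The basic properties of H-convergence can be found in \cite{JKO}.

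\subsection{The medium and its correctors}

We make the following assumptions.
\begin{enumerate}[(H1)]
\item The field $a:\R^3\to[c_1,c_2]\subset(0,\infty)$ is stationary, and its restrictions to sets at distance greater than $1$ are independent.
\item The effective matrix is scalar. By a change of units, we take it to be the identity.
\item There are $\kappa<1<\kappa'$ such that, for every measurable $b:B_1\to\{\kappa,\kappa'\}$ and every $\delta>0$, we have $\Pb\big(\|a(R\,\cdot)-b\|_{L^1(B_1)}<\delta\big)>0$ for all large $R$.
\end{enumerate}
Theorem~\ref{main} uses (H3) only for $b\equiv\kappa$.

\begin{ex}
As in \cite{ABMN}, let $a=a_0$ within distance $1/2$ of a Poisson point process and $a=a_1$ elsewhere, where $a_0\ne a_1$ are any positive numbers. Then (H1) holds, and (H2) follows from isotropy. The effective value lies between the harmonic and arithmetic means, hence strictly between $a_0$ and $a_1$. For (H3), approximate $\{b=a_0\}$ by a finite union $U$ of cubes. With positive probability, every cube of a grid of mesh $1/4$ that meets $RU$ contains a point, and $B_{R+1}$ contains no point outside these cubes. Then $a$ follows the pattern of $RU$ in $B_R$, outside a set of volume $O(R^2)$.
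\end{ex}

Since $u_0$ does not depend on $\eps$, we need a corrector that depends on the fast time $\tau=t/\eps^2$, as in the periodic work \cite{LR}. Let $\vartheta(\tau)=\min(\tau^{-1/2},\tau^{-9/8})$.

\begin{lem}\label{corr}
There are $p>2$ and a $\mathbf Z^3$-stationary field $X=X[a]\ge1$, constant on each cube $\square$ of the unit lattice, with $\E X^{12}<\infty$ and the following property. Almost surely, there are $\phi_i$, $\sigma_i$ and complex-valued $\chi_i$, $1\le i\le3$, such that
\[
a(e_i+\nabla\phi_i)=e_i+\curl\sigma_i,\qquad
\partial_\tau\chi_i=(\lambda+\ii)\dv\big(a\nabla(\chi_i-\phi_i)\big),\qquad\chi_i(0)=0,
\]
and, on each cube,
\begin{gather*}
|\phi|+\|\sigma\|_{L^2(\square)}+\|\nabla\phi\|_{L^p(\square)}+\sup_\tau\|\nabla\chi\|_{L^p(\square)}\le X,\\
|\partial_\tau\chi|\le X\vartheta(\tau),\qquad\int_0^\infty\!\!\int_\square|\nabla(\chi-\phi)|^2\le X^{12}.
\end{gather*}
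Moreover $\chi\in C([0,\infty),H^1_{loc})\cap C^1((0,\infty),H^1_{loc})$ and $\partial_\tau\chi\in L^2_{loc}([0,\infty)\times\R^3)$.
\end{lem}

\begin{proof}
Let $\mathsf L=-\dv(a\nabla\cdot)$ and $S_i(z)=e^{-z\mathsf L}\dv(ae_i)$. We use three known facts.
\begin{itemize}
\item In dimension three, the flux corrector $\sigma$ can be chosen stationary, and $\|\sigma\|_{L^2(\square)}$ has finite moments of all orders \cite[Corollary 2]{GO}.
\item For $t\ge1$ and $1\le q<\infty$, $\E|S_i(t,y)|^q\le C_qt^{-5q/4}$ \cite[Theorem 9.1]{AKM}.
\item In each sector $|\arg z|\le\theta<\pi/2$, the kernel of $e^{-z\mathsf L}$ is holomorphic and satisfies $|p_z(y,y')|\le C|z|^{-3/2}e^{-c|y-y'|^2/|z|}$ \cite[Section 3.4]{Da}.
\end{itemize}
Set $\Psi_i(z,y)=\int p_z(y,y')(y_i'-y_i)\,dy'$, so that $\partial_z\Psi_i=\dv(a(e_i+\nabla\Psi_i))=S_i$. In the sector $|\arg z|\le\arg(\lambda+\ii)$ we have $|\Psi|\le C|z|^{1/2}$, and $|S|\le C|z|^{-1/2}$ by Cauchy's formula. For $2^{n+1}\le\operatorname{Re}z\le2^{n+2}$, write $S(z)=e^{-(z-2^n)\mathsf L}S(2^n)$. The supremum of $|S|$ over these $z$ and over a cube then has $L^{12}(\Pb)$ norm at most $C2^{-5n/4}$. Summing over $n\ge0$ with the weights $2^{9n/8}$ gives $|S(z)|\le X\vartheta(|z|)$ for a suitable $X$.

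Hence $\Psi_i$ has a limit $\phi_i$ as $z\to\infty$ in the sector. This limit is real, stationary and solves the corrector equation, so it is the usual corrector. Let $\chi(\tau)=\Psi((\lambda+\ii)\tau)$. Meyers' estimate on balls of radius $\min(1,\sqrt\tau)$ gives the $L^p$ bounds. The energy identity and stationarity give $2\lambda\,\E\int_0^\infty\!\int_\square a|\nabla(\chi-\phi)|^2\le\E|\phi|^2$. We enlarge $X$ accordingly.

For the behaviour at $\tau=0$, split the function $y_i$ by a cutoff. The spectral theorem applies to the part with compact support, which is in $H^1$. The kernel bound and Caccioppoli's inequality control the other part on the set where it vanishes initially.
\end{proof}

\subsection{Construction of the traps}

Fix $\Sigma=\{x_1,\dots,x_N\}\subset\D$, and $d>0$ such that the balls $B_{2d}(x_j)$ are disjoint and contained in $\D$. Let $\pi_0,\dots,\pi_N$ be a smooth partition of unity on $\overline\D$ such that, for $j\ge1$, $\pi_j$ is supported in $B_d(x_j)$ and equals $1$ near $x_j$. Fix $L\ge1$. A \emph{pattern} is a measurable function $b:B_L\to\{\kappa,\kappa'\}$, extended by $1$.

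\begin{definition}
Let $K,R,\delta,\eps>0$ and patterns $b_1,\dots,b_N$ be given. Let $|x_j'-x_j|\le\eps^{3/4}$ and $y_j=x_j'/\eps$. A field $a$ is \emph{trapping at $(x_j')$} if there are fields $a^0,\dots,a^N$, for which the conclusion of Lemma~\ref{corr} holds, such that:
\begin{enumerate}[(T1)]
\item $\|a(y_j+R\,\cdot)-b_j\|_{L^1(B_L)}<\delta$ for $j\ge1$;
\item $a^j=a$ on $\eps^{-1}\{\pi_j>0\}$, outside the balls $B_{LR+2}(y_l)$;
\item for $j\ge1$, the mean of $X[a^j]^{12}$ is at most $K$ on each ball $B_s(y_j)$, $s\ge1$, and on the $9$-neighbourhood of $\partial B_{LR}(y_j)$. For $j=0$, the same holds on the $9$-neighbourhoods of $\eps^{-1}\D$ and of $\eps^{-1}\partial\D$.
\end{enumerate}
\end{definition}

The auxiliary fields are needed because (T1) is a rare event, on which the correctors of $a$ itself are large.

\begin{lem}\label{prob}
There is $K_0$, depending only on $N$ and the law of $a$, such that the following holds for all $K>K_0$, all patterns, all $\delta>0$ and all sufficiently large $R$.
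\begin{enumerate}[(a)]
\item For small $\eps$, the field is trapping at $(x_j)$ on an event $\mathcal A_\eps$ whose probability is bounded below independently of $\eps$.
\item If $0\notin\Sigma$ and $\eps_k\to0$, then $\Pb(\limsup_k\mathcal A_{\eps_k})\ge1-K_0/K$.
\item There is $C$ such that, for small $\eps$ and with probability at least $1-K_0/K$, the field is trapping at some points $x_j'\in B_{C\eps}(x_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $x_j'=x_j$, and let $\mathcal G$ be the event that (T3) holds with $a^j=a$ for all $j$. Markov's inequality and the maximal ergodic inequality give $\Pb(\mathcal G)\ge1-K_0/(2K)$. Let $\mathcal F'$ be the $\sigma$-algebra generated by $a$ outside the balls $B_{LR+2}(y_j)$, and let $\mathcal G'=\{\Pb(\mathcal G\,|\,\mathcal F')>0\}$. Then $\Pb(\mathcal G')\ge\Pb(\mathcal G)$. For almost every $a\in\mathcal G'$, the regular conditional law provides a field in $\mathcal G$ that agrees with $a$ outside the balls. We take this field for all the $a^j$.

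For small $\eps$, the event (T1) is independent of $\mathcal F'$ and has a probability $p_0>0$ that does not depend on $\eps$. Its intersection $\mathcal A_\eps$ with $\mathcal G'$ satisfies (a).

If $0\notin\Sigma$, the balls escape to infinity. Therefore
\[
\liminf_k\Pb(\mathcal A_{\eps_k}\cap\mathcal B)\ge p_0\big(\Pb(\mathcal B)-K_0/K\big)
\]
for each event $\mathcal B$ that depends on a bounded region, and by approximation for every event. The choice $\mathcal B=\bigcap_{k\ge n}\mathcal A_{\eps_k}^c$ proves (b).

For (c), take $a^0=a$ and apply the first argument to one ball at a time. With positive probability, a given $y\in\mathbf Z^3$ satisfies (T1) for $b_j$ and admits a field $a^j$ as in (T3) that equals $a$ outside $B_{LR+2}(y)$. By ergodicity such points exist almost surely. By stationarity, the distance from $x_j/\eps$ to the nearest one is tight as $\eps\to0$.
\end{proof}

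A \emph{trapping sequence} is a deterministic sequence of trapping fields along which $K$ and $L$ are fixed,
\[
R\to\infty,\qquad\delta\to0,\qquad\rho:=R\eps\to0,
\]
and the patterns $b_j$ H-converge to scalar limits $\sA_j$. We omit the index of the sequence. Limits are taken along it, and constants $C$ do not depend on it. Note that $\eps=o(\rho)$.

Let $A=\sA_j((\cdot-x_j')/\rho)$ on $B_{L\rho}(x_j')$, and $A=1$ elsewhere. Set
\[
r(x)=\min_j|x-x_j'|,\qquad m(w)=\int\frac{|w|^2}{r^2},\qquad\Phi(x)=x+\sum_{j\ge1}\pi_j(x)(x_j-x_j').
\]
For objects that do not depend on the index, $r$ and $m$ refer to $\Sigma$; on $\R^3$ they refer to the origin. Hardy's inequality gives $m(w)\le C\|w\|_{H^1}^2$.

Let $\zeta$ be a cutoff that vanishes where $r\le L\rho+2\eps$ or $\operatorname{dist}(\cdot,\partial\D)\le\eps$, equals $1$ at distance $\eps$ or more from this set, and has $|\nabla\zeta|\le C/\eps$. Put $\zeta_j=\zeta\pi_j$. The correctors $\phi^j,\sigma^j,\chi^j$ of $a^j$ and their derivatives are always evaluated at $(t/\eps^2,x/\eps)$. On each cell $\eps\square$, we now write $X$ for the sum of the $X[a^j]$ such that $\{\pi_j>0\}$ meets the cell. Let
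\[
\mu=r^{-2}\mathbf 1_{\{r>\rho\}}+(\eps r)^{-1}\mathbf 1_{\{r\ge L\rho,\ \zeta<1\}}.
\]
Summation over dyadic shells in (T3) gives, for $s>0$,
\begin{equation}\label{Xb}
\eps X\le C\eps^{3/4}r^{1/4}\ \text{ on }\{r>\rho\},\qquad
\int_{r>\rho}\frac{X^{12}}{r^{3+s}}\le C_s\rho^{-s},\qquad
\eps^2\int_\D X^{12}\mu^2\le C\eps.
\end{equation}
These bounds persist when the weights are replaced by their suprema over cells. They can thus be combined with the cellwise bounds of Lemma~\ref{corr}.

Suppose that $r|\nabla v|+r^2|\nabla^2v|\le C$, and let $G_i^j=\zeta_j\partial_iv$, so that $|\nabla G^j_i|\le C\mu$. From $G\curl\sigma=\curl(G\sigma)+\sigma\times\nabla G$ we obtain, for $\varphi\in H^1(\D,\R^3)$ and with summation over $i$ and $j$,
\begin{equation}\label{two}
\int a_\eps\big(\nabla v+\nabla\phi_i^j\,G_i^j\big)\cdot\nabla\varphi
=\int\big(A\nabla v+(1-\zeta)(a_\eps-A)\nabla v+\eps\sigma_i^j\times\nabla G_i^j\big)\cdot\nabla\varphi.
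\end{equation}

Finally, let $\hat a^j$ equal $a$ on $B_{LR+2}(y_j)$ and $a^j$ elsewhere. In the sense of H-convergence,
\begin{equation}\label{Hc}
a_\eps\to1\text{ on }\D,\qquad\hat a^j(y_j+R\,\cdot)\to\sA_j,\qquad\hat a^j(y_j+sR\,\cdot)\to1\text{ whenever }s\to\infty.
\end{equation}
Indeed, at each of these scales the rescaled $\phi^j$ and $\sigma^j$ tend to zero in $L^2_{loc}$ by (T3). The fields $e_i+\nabla\phi_i^j$ are bounded in $L^2_{loc}$, so they and their fluxes converge weakly to $e_i$. This identifies the H-limit outside the traps, and (T1) identifies it inside.

\subsection{Conical maps}

A \emph{M\"obius map} is a conformal diffeomorphism of $\Sp$, of either orientation. These are the harmonic maps of degree $\pm1$. Up to isometries on both sides, each one is a dilation $D_\beta$, which keeps the longitude and sends the polar angle $\theta$ to the angle $\Theta$ given by $\tan(\Theta/2)=e^\beta\tan(\theta/2)$. We identify $M$ with the cone $M(x/|x|)$, and call this cone a \emph{hedgehog} if $M\in O(3)$. The \emph{force} of $M$ is
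\[
F(M)=\frac12\int_{\Sp}|\nabla M(\omega)|^2\,\omega\,d\omega.
\]
It vanishes only for hedgehogs, since $|\nabla D_\beta|$ is strictly monotone in $\theta$ when $\beta\ne0$.

\begin{definition}
A map $V\in C^2(\overline\D\setminus\Sigma,\Sp)$ is \emph{conical} if there are $\gamma\in(0,1)$ and M\"obius maps $M_j$ such that
\begin{equation}\label{con}
|\nabla^kV|\le Cr^{-k}\quad(k\le2),\qquad
\big|\nabla^k\big(V-M_j(\cdot-x_j)\big)\big|\le Cr^{\gamma-k}\text{ near }x_j\quad(k\le1).
\end{equation}
A field $Z$ is \emph{tangent} if $Z\cdot V=0$. We set $\cQ_V(Z)=\int_\D|\nabla Z|^2-|\nabla V|^2|Z|^2$.
\end{definition}

Let $\cK\supset O(3)$ be a compact set of M\"obius maps. Each $M$ minimizes the energy in its homotopy class, so its second variation is nonnegative. By compactness, for $M\in\cK$ and $Z\in H^1(\Sp,\R^3)$,
\begin{equation}\label{sph}
\int_{\Sp}|\nabla Z|^2-|\nabla M|^2|Z|^2\ge-\frac18\int_{\Sp}|Z|^2-C\int_{\Sp}(Z\cdot M)^2.
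\end{equation}
We combine this with Hardy's inequality in the form
\begin{equation}\label{har}
\int_{r>s}|\partial_rZ|^2\ge\frac14\int_{r>s}\frac{|Z|^2}{r^2}\qquad(Z\in\dot H^1,\ s\ge0).
\end{equation}
With a partition of unity, this shows that for conical $V$ and tangent $Z\in H^1(\D)$,
\begin{equation}\label{gar}
\cQ_V(Z)\ge c\|Z\|_{H^1}^2-C\|Z\|^2.
\end{equation}

\subsection{The energy barrier}

Let $H=x/|x|$. Let $\sA_0=\kappa$ on $B_1$ and $\sA_0=1$ elsewhere. The first lemma uses the null Lagrangian of Lin \cite{Li}; related weighted inequalities are in \cite{Bo}.

\begin{lem}\label{hedge}
If $W\in\dot H^1\setminus\{0\}$ and $|H+W|=1$, then $q_0(W):=\int\sA_0(|\nabla W|^2-2|W|^2/r^2)>0$.
\end{lem}

\begin{proof}
Let $f(s)=\int_{r>s}(|\nabla W|^2-2|W|^2/r^2)$. The quadratic form $\mathsf B(Y)=|Y|^2+\operatorname{tr}(Y^2)-(\operatorname{tr}Y)^2$ is nonnegative on $3\times3$ matrices of rank at most two. We have $\mathsf B(\nabla H)=0$ and $\int\mathsf B(\nabla W)=\int|\nabla W|^2$. Since $2H\cdot W=-|W|^2$, the mixed term is $2\mathsf B(\nabla H,\nabla W)=2r^{-1}\partial_r|W|^2$, whose integral is $-2m(W)$. Thus $f(0)=\int\mathsf B(\nabla(H+W))\ge0$.

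Apply this inequality to the map that equals $W$ for $r\ge s$ and $W(sx/|x|)$ for $r<s$. For almost every $s$, this gives
\[
f(s)-sf'(s)\ge s\int_{\partial B_s}|\partial_rW|^2.
\]
Dividing by $s^2$ and integrating, we find $f(1)\ge\int_{r>1}r^{-1}|\partial_rW|^2$. Hence $q_0(W)=\kappa f(0)+(1-\kappa)f(1)\ge0$.

In case of equality, $W=0$ outside $B_1$, and $H+W$ has the same energy as $H$ in $B_1$. But $H$ is the unique minimizer in $B_1$ for its boundary values \cite[Section VII]{BCL}.
\end{proof}

A triple $(A,V,\Lambda)$ on $\R^3$, with $|V|=1$, is \emph{$\delta_1$-admissible} if there is a measurable family $M_s\in\cK$, equal to a fixed element of $O(3)$ for $s\le1/\delta_1$, such that at each point $s\omega$
\[
|A-\sA_0|\le\delta_1,\qquad|V-M_s(\omega)|\le\delta_1,\qquad\big|s^2\Lambda-\sA_0|\nabla M_s(\omega)|^2\big|\le\delta_1.
\]
Let $\|w\|_*^2=\int_{\R^3}|w|^2(1+r)^{-2}$.

\begin{lem}\label{model}
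For every sufficiently small $c_0>0$ there is $\delta_1>0$ with the following property. Let $(A,V,\Lambda)$ be $\delta_1$-admissible. Suppose that $|V+w|=1$, $m(w)\le1$, $W\in\dot H^1$ and $\|W-w\|_*\le\delta_1$. Then $q=\int A|\nabla W|^2-\Lambda|w|^2$ satisfies $q\ge-c_0$. If moreover $m(w)\ge1/(2N)$, then $q\ge2Nc_0$.
\end{lem}

\begin{proof}
Consider a sequence with $\delta_1\to0$, $m(w_k)\to m_0$ and $q_k$ bounded above. It suffices to show that $\liminf q_k\ge0$, with strict inequality if $m_0>0$. We may assume that the fixed isometry is the identity, and that $W_k\rightharpoonup W$ in $\dot H^1$. Then $w_k\to W$ in $L^2_{loc}$, $|w_k|\le2$ and $|H+W|=1$. For fixed $s>1$, the part of $q_k$ on $B_s$ is therefore lower semicontinuous.

By \eqref{sph} and \eqref{har}, the remaining part is at least
\[
\frac18\int_{r>s}\frac{|w_k|^2}{r^2}-C\int_{r>s}\frac{(w_k\cdot V_k)^2}{r^2}-o(1).
\]
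We have $4(w_k\cdot V_k)^2=|w_k|^4\le C(|W_k|^4+|W_k-w_k|^2)$. Since $W_k$ is bounded in $L^6$, the last integral is at most $C/s+o(1)$. Letting $k$ and then $s$ tend to infinity, we get
\[
\liminf q_k\ge q_0(W)+\tfrac18\big(m_0-m(W)\big).
\]
As $m(W)\le m_0$, Lemma~\ref{hedge} concludes the proof.
\end{proof}

The next lemma replaces the oscillating coefficient by its limit at all scales at once.

\begin{lem}\label{transfer}
Let $a_k:\R^3\to[c_1,c_2]$ H-converge to a coefficient $A$ that equals $1$ outside a ball. Suppose that $a_k(s_k\cdot)$ H-converges to $1$ whenever $s_k\to\infty$. If $W_k$ is bounded in $\dot H^1$, there are $\widetilde W_k\in\dot H^1$ with $\int A|\nabla\widetilde W_k|^2=\int a_k|\nabla W_k|^2$ and $\|\widetilde W_k-W_k\|_*\to0$.
\end{lem}

\begin{proof}
Let $L^2_*$ be the Hilbert space with the norm $\|\cdot\|_*$. For a coefficient $b$, let $T_bg\in\dot H^1$ solve $-\dv(b\nabla T_bg)=(1+r)^{-2}g$. The operator $T_b$ is bounded and positive on $L^2_*$. Its square root is an isometry from $L^2_*$ onto $\dot H^1$ with the norm $(\int b|\nabla\cdot|^2)^{1/2}$. We take $\widetilde W_k=T_A^{1/2}T_{a_k}^{-1/2}W_k$. The square root is continuous in the operator norm, so it remains to prove that $\|T_{a_k}-T_A\|\to0$.

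Let $\Pi_n$ be the restriction to $\{2^n\le1+r<2^{n+1}\}$. The Green function is bounded by $C/|x-y|$, which gives $\|\Pi_nT_b\Pi_l\|\le C2^{-|n-l|/2}$. By Schur's test, it is enough to show that $\|\Pi_{n_k}(T_{a_k}-T_A)\Pi_{l_k}\|\to0$ when $n_k-l_k$ is bounded.

We may assume that $n_k$ is constant or tends to infinity, and we rescale by $2^{n_k}$. The two coefficients then have the same H-limit. The common right-hand sides are bounded in $L^2$ and supported in a fixed ball. The difference of the two solutions thus tends to zero weakly in $\dot H^1$, and strongly in $L^2_{loc}$.
\end{proof}

We can now prove the main result of this section.

\begin{prop}\label{barrier}
Let $c_0,\delta_1$ be as in Lemma~\ref{model}. Along a trapping sequence, let $v:\D\to\Sp$ and $\Lambda$ converge to $V$ and $|\nabla V|^2$ locally uniformly in $\overline\D\setminus\Sigma$, where $V$ is conical. Assume that for some fixed $d'>0$ each triple
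\[
\big(\sA_j,\ v(x_j'+\rho\,\cdot),\ \rho^2\Lambda(x_j'+\rho\,\cdot)\big)
\]
agrees on $B_{d'/\rho}$ with a $\delta_1$-admissible triple. Suppose that
\[
|v+w|=1,\qquad m(w)=\rho,\qquad m(W-w)=o(\rho),\qquad W/\sqrt\rho\rightharpoonup Z\text{ in }H^1(\D).
\]
Then $Z$ is tangent, and
\[
\liminf\frac1\rho\int_\D\big(a_\eps|\nabla W|^2-\Lambda|w|^2\big)\ge
\begin{cases}\cQ_V(Z)-Nc_0&\text{in all cases},\\ \cQ_V(Z)+Nc_0&\text{if }m(Z)<1/2.\end{cases}
\]
\end{prop}

\begin{proof}
The function $v\cdot w=-|w|^2/2$ is $O(\rho)$ in $L^1$, so $Z$ is tangent. Choose radii $s\to0$ so slowly that the following hold:
\begin{itemize}
\item the contribution of $\{r>2s\}$ to the left-hand side has lower limit at least $\cQ_V(Z)$;
\item the integrals of $|w|^2/(\rho r^2)$ over $\{r>s\}$ and over $\{r>2s\}$ both tend to $m(Z)$.
\end{itemize}
This is possible by Rellich's theorem and the first convergence in \eqref{Hc}.

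On $B_{2s}(x_j')$, multiply $W$ by a standard cutoff that equals $1$ on $B_s(x_j')$. By the second property, the energy increases by at most $o(\rho)$. Extend this map and $w$ by zero and rescale by $\rho$. By \eqref{Hc} we can apply Lemma~\ref{transfer} with the coefficient $\hat a^j(y_j+R\,\cdot)$, and then Lemma~\ref{model}. Each ball contributes at least $-c_0-o(1)$.

If $m(Z)<1/2$, one of the balls carries a fraction at least $1/(2N)$ of $m(w)$. That ball contributes at least $2Nc_0-o(1)$.
\end{proof}

\section{Applications of the energy barrier}

\subsection{Metastable harmonic maps}

The barrier requires a hedgehog at the centre of the trap. The following construction achieves this for any profile, by an arbitrarily small change of the coefficient.

\begin{lem}\label{lens}
For each M\"obius map $M$ there is a compact set $\cK$ with the following property. For every $\delta_1>0$ there are $L>1$, a coefficient $\sA:\R^3\to[\kappa,\kappa']$, smooth in $\{r>1\}$, and a smooth map $\sV:\R^3\setminus\{0\}\to\Sp$ such that:
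\begin{itemize}
\item $\sA=\kappa$ and $\sV$ is a hedgehog on $B_1$, while $\sA=1$ and $\sV=M$ outside $B_L$;
\item $-\dv(\sA\nabla\sV)=\sA|\nabla\sV|^2\sV$ weakly on $\R^3$;
\item the triple $(\sA,\sV,\sA|\nabla\sV|^2)$ is $\delta_1$-admissible.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $M=D_{\beta_*}$. Use the variables $s=\log r$ and $z=\cos\theta$. Let $\beta(s)$ be smooth and monotone, equal to $0$ for $s\le\ell$ and to $\beta_*$ for $s\ge2\ell$, with $|\beta'|+|\beta''|\le C/\ell$. Set $L=e^{2\ell}$, $\sV(r\omega)=D_{\beta(s)}(\omega)$ and $\sA=\sA_0e^{g(s,z)}$.

Each $D_\beta$ is harmonic on $\Sp$, and $\sV$ moves along meridians as $s$ varies. For $r>1$, the equation thus reduces to
\[
\Theta_{ss}+\Theta_s+g_s\Theta_s+g_\theta\Theta_\theta=0.
\]
Since $\Theta_s=\beta'\sin\Theta$ and $\Theta_\theta=\sin\Theta/\sin\theta$, it reads
\[
g_z-\beta'g_s=\beta''+\beta'+\beta'^2\,\frac{z-\tanh\beta}{1-z\tanh\beta}.
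\]
Solve this transport equation on $\R\times[-1,1]$ with $g(s,0)=0$. The solution is smooth and satisfies $|g|\le C/\ell$. It vanishes for $s\notin(\ell,2\ell)$, where $s$ is constant along the characteristics and the source is zero. No interface term appears at $r=1$, because $\partial_r\sV=0$ there. Finally $r|\partial_r\sV|\le C/\ell$, so all the claims hold for large $\ell$.
\end{proof}

A conical harmonic map $V$ is \emph{strictly stable} if $\cQ_V(Z)>0$ for every nonzero tangent $Z\in H^1_0(\D)$. These variations do not displace the singularities. By \eqref{sph} and \eqref{har}, every M\"obius cone is strictly stable.

\begin{thm}\label{static}
Assume \emph{(H1)--(H3)}. Let $V$ be a strictly stable conical harmonic map and let $\eta>0$. There is $C$ such that, for all small $\eps$ and with probability at least $1-\eta$, there exists $u^\eps\in H^1(\D,\Sp)$ with
\[
u^\eps=V\text{ on }\partial\D,\qquad E_\eps(u^\eps)\le C,\qquad\|u^\eps-V\|\le C\sqrt\eps,
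\]
which minimizes $E_\eps$ among the $\Sp$-valued maps with these boundary values in an $L^2$ neighbourhood of $u^\eps$.
\end{thm}

\begin{proof}
We minimize under a constraint and show that the constraint is not active, in the spirit of \cite{KS}. By \eqref{gar} and compactness, $\cQ_V\ge c\,m$ on tangent fields in $H^1_0$, for some $c>0$. Take $\cK$ suitable for all the $M_j$, then a small $c_0<c/(4N)$ and the corresponding $\delta_1$. Lemma~\ref{lens}, used with $\delta_1/2$, gives $\sA_j$ and $\sV_j$ with a common $L$.

\emph{Step 1: the patterns.} Periodic arrays of cubic inclusions have scalar effective coefficients, which fill $(\kappa,\kappa')$. By locality of H-convergence, there are patterns $b_j^n$, equal to $\kappa$ on $B_1$, that H-converge to $\sA_j$. We omit $j$ for a moment.

Let $z_i^n\in H^1_0(B_L\setminus\overline B_1)$ be such that $q_i^n=b^n(e_i+\nabla z_i^n)-\sA e_i$ is divergence free in this annulus. By H-convergence and the estimates of De Giorgi and Meyers, $z_i^n\to0$ uniformly, and $q_i^n\rightharpoonup0$ in some $L^{p'}$ with $p'>2$. The higher integrability allows a cutoff near the boundary of the annulus, so $\dv q_i^n\to0$ in the dual of $\dot H^1$. By approximation we may assume that $z_i^n$ is smooth with compact support.

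The field $\Xi^n=z_i^n\partial_i\sV$ is tangent, bounded in $H^1$ and tends to zero uniformly. Moreover
\[
\dv\big(b^n\nabla(\sV+\Xi^n)-\sA\nabla\sV\big)=\dv\big(q_i^n\,\partial_i\sV+b^nz_i^n\nabla\partial_i\sV\big)\to0\quad\text{in the dual of }\dot H^1.
\]
Choose $\delta^{(n)}\to0$ so small that (T1) implies $\|(a(y_j+R\,\cdot)-b^n)\nabla(\sV+\Xi^n)\|_{L^2(B_L)}\le1/n$. Then choose $R_n\ge n$ for which Lemma~\ref{prob} applies.

Fix $K>K_0\max(1,1/\eta)$. We prove below that along any trapping sequence with these parameters there is eventually a local minimizer with bounded energy at distance $O(\sqrt\rho)$ from $V$. By contradiction, there is then one $n$ for which this holds for all trapping fields with $\eps$ small. Lemma~\ref{prob}(c) gives the theorem.

\emph{Step 2: an approximate solution.} Let $v=\sV_j((\cdot-x_j')/\rho)$ on $B_{L\rho}(x_j')$, and $v=V\circ\Phi$ on $\{r>2L\rho\}$. In between, interpolate with a cutoff and normalize. Set $\Lambda=A|\nabla v|^2$. By \eqref{con} and Hardy's inequality, $\dv(A\nabla v)+\Lambda v$ is $O(\rho^{1/2+\gamma}+\eps^{3/4})$ in $H^{-1}$. Define
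\[
U=v+\Xi,\qquad\Xi=\sum_{j\ge1}\Xi_j^n\Big(\frac{\cdot-x_j'}\rho\Big)+\eps\phi_i^j\zeta_j\partial_iv.
\]
Then $\Xi\cdot v=0$ and $m(\Xi)=o(\rho)$. Step 1, \eqref{two} and \eqref{Xb} show that $\cR=-\dv(a_\eps\nabla U)-\Lambda v$ is $o(\sqrt\rho)$ in $H^{-1}$.

For an $\Sp$-valued map $u$ with the boundary values of $V$, put $w=u-v$ and $W=u-U$. Since $v\cdot W=-|w|^2/2$,
\begin{equation}\label{exp}
E_\eps(u)-E_\eps(U)=\frac12\int\big(a_\eps|\nabla W|^2-\Lambda|w|^2\big)+\langle\cR,W\rangle.
\end{equation}
Let $u_*=U/|U|$. As $|U|^2=1+|\Xi|^2$, we have $|\nabla(u_*-U)|\le C|\Xi|(|\nabla\Xi|+|\nabla v|)$. This is $o(\sqrt\rho)$ in $L^2$, by Step 1 inside the traps and because $\eps^2\int_{r>\rho}X^4r^{-4}=o(\rho)$ outside. Therefore $E_\eps(u_*)\le E_\eps(U)+o(\rho)\le C$, and $m(u_*-v)=o(\rho)$.

\emph{Step 3: the barrier.} Let $u$ minimize $E_\eps$ on the weakly closed set $\{m(u-v)\le\rho\}$. Suppose that $m(u-v)=\rho$ along a subsequence. By \eqref{exp} and comparison with $u_*$, $W/\sqrt\rho$ is bounded in $H^1_0$ and the integral in \eqref{exp} is at most $o(\rho)$. But Proposition~\ref{barrier} bounds this integral below by $\min(Nc_0,c/2-Nc_0)\rho-o(\rho)$, a contradiction.

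Hence $m(u-v)<\rho$ eventually. Among $\Sp$-valued maps this condition is open for the $L^2$ topology, so $u$ is a local minimizer.
\end{proof}

\begin{rem}
If some $M_j$ is not an isometry, moving $x_j$ lowers the homogenized energy to first order, by \eqref{stress} below. The composite thus has metastable states near maps that are not even critical points of the $\Gamma$-limit under deformations of the domain.
\end{rem}

\subsection{Frozen solutions of the homogenized equation}

Set $\Gamma_uz=(\lambda z-u\times z)/(1+\lambda^2)$ and $\alpha=\lambda/(1+\lambda^2)$.

\begin{definition}
A map $V\in C^1([0,T],C^2(\overline\D\setminus\Sigma,\Sp))$ is a \emph{frozen solution} if
\[
\Gamma_V\partial_tV=\Delta V+|\nabla V|^2V+P_Vh\ \text{ in }\D\setminus\Sigma,\qquad\partial_nV=0\ \text{ on }\partial\D,
\]
and if there are $C^1$ paths of M\"obius maps $M_j(t)$ such that the bounds \eqref{con} hold, uniformly in $t$, both for $(V,M_j)$ and for $(\partial_tV,\partial_tM_j)$.
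\end{definition}

The singular points do not contribute to integrations by parts. A frozen solution is thus a weak solution on $\D$, and it satisfies the energy identity.

\begin{ex}\label{ball}
Let $\D$ be a ball centred at $x_1$. The vector field $u\times h(t)+\lambda P_uh(t)$ on $\Sp$ is conformal, so its flow $\mathcal M(t)$ consists of M\"obius maps. For every M\"obius map $M$, the cone $\mathcal M(t)\circ M$ with vertex $x_1$ is a frozen solution. For $h=0$ it is a static solution of the kind used in \cite{Co,AS}. If $M$ is the identity and $h\ne0$ is constant, it is a rotation composed with a dilation of parameter $\lambda|h|t$. Its force is then nonzero for all $t>0$.
\end{ex}

Frozen solutions exist without any symmetry. For the corresponding elliptic theory, see \cite{HM}.

\begin{prop}\label{exist}
Let $u_0\in C^\infty(\overline\D\setminus\Sigma,\Sp)$ be a hedgehog near each $x_j$ and locally constant near $\partial\D$. For some $T>0$ there is a frozen solution with $V(0)=u_0$.
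\end{prop}

\begin{proof}
The group $GL_2(\mathbf C)$ acts on $\Sp$ by M\"obius maps. Its infinitesimal action, written $B\cdot u$, gives the fields $P_up+q\times u$ with $p,q\in\R^3$. Let $\mathsf X$ be the algebra of matrix-valued $H^2(\D)$ functions with zero normal derivative. Let $\mathsf H$ be the space of $L^2$ tangent fields along $u_0$, with the complex structure $\ii=u_0\times$. Give $\mathsf Y=\{B\cdot u_0:B\in\mathsf X\}$ the quotient norm, and fix a bounded right inverse $\mathcal S:\mathsf Y\to\mathsf X$.

\emph{Step 1: the linear operator.} Consider the form $\int|P_{u_0}\nabla Z|^2-\frac12|\nabla u_0|^2|Z|^2$ on tangent $H^1$ fields. By conformality its integrand agrees with that of $\cQ_{u_0}$ near $\Sigma$. By \eqref{gar}, it defines a complex-linear self-adjoint operator $J$ that is bounded below. It differs from the Jacobi operator of $u_0$ by a bounded operator.

We claim that the domain of $J$ is $\mathsf Y$. For constant $B$, the field $B\cdot u_0$ is a Jacobi field near $\Sigma$. Hardy's inequality then shows that $\mathsf Y$ lies in the domain. Conversely, a tangent field in $H^2$ with zero normal derivative belongs to $\mathsf Y$. By elliptic regularity, it remains to consider $Z$ in the domain and supported near one $x_j$. There
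\[
J=-\partial_r^2-2r^{-1}\partial_r+r^{-2}J_{\Sp},
\]
where $J_{\Sp}$ has the eigenvalues $l(l+1)-2$, $l\ge1$, and its kernel consists of the conformal fields.

The component of $Z$ in this kernel is $P_{u_0}p(r)+q(r)\times u_0$, with $p,q\in H^1$ and $\Delta p,\Delta q\in L^2$. It belongs to $\mathsf Y$. For the other components, write $Z=r^{1/2}\widetilde Z(\log r,\omega)$. The operator $r^2J$ then has the symbol $k^2-2\ii k+l(l+1)-\frac{11}4$, whose modulus is comparable to $k^2+l^2$ for $l\ge2$. So there is a solution with the same right-hand side and with $r^{-2}Z$, $r^{-1}\nabla Z$ and $\nabla^2Z$ in $L^2(\R^3)$. It coincides with the given one, because the exponents of the homogeneous solutions lie outside $[-5/2,3/2]$. This proves the claim.

\emph{Step 2: the fixed point.} We look for $V=\mathsf G(t,x)u_0(x)$, with $\mathsf G(t)\in\mathsf X$ close to the identity $I$. Let $\mathsf G_*$ denote the differential of the action, and set
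\[
\mathcal T(t,\mathsf G)=(\lambda+\ii)\,\mathsf G_*^{-1}P_V\big(\Delta V+h(t)\big)\in\mathsf H.
\]
The terms without derivatives of $\mathsf G$ are bounded, since a M\"obius image of a hedgehog is harmonic. The other terms have the form $\Delta\mathsf G$, $\nabla\mathsf G\nabla\mathsf G$ or $\nabla\mathsf G\nabla u_0$, with coefficients that are smooth in $(\mathsf G,u_0)$. By the Sobolev and Hardy inequalities, $\mathcal T$ is smooth.

It suffices to solve
\[
\partial_t\mathsf G=\mathsf G\,\mathcal Sz,\qquad\partial_tz=D_{\mathsf G}\mathcal T(t,\mathsf G)[\mathsf G\,\mathcal Sz]+\partial_t\mathcal T(t,\mathsf G),
\]
with $\mathsf G(0)=I$ and $z(0)=\mathcal T(0,I)\in\mathsf Y$. Indeed, we then have $z=\mathcal T$ and $\partial_tV=\mathsf G_*z$.

At $(0,I)$, the operator acting on $z$ is $-(\lambda+\ii)J$ plus a compact operator from $\mathsf Y$ to $\mathsf H$. It therefore has maximal $L^2$ regularity. Since $\|\mathsf G-I\|_{\mathsf X}\le C\sqrt T\|z\|_{L^2\mathsf Y}$, the contraction principle gives $z\in L^2(0,T;\mathsf Y)\cap H^1(0,T;\mathsf H)$ for small $T$. The linear equation for $z$ now has coefficients that are H\"older continuous in time, so $z\in C([0,T],\mathsf Y)$ by \cite[Chapter 6]{Lu}.

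\emph{Step 3: the bounds.} Both $\mathsf G$ and $\partial_t\mathsf G$ belong to $C([0,T],H^2)$, and $H^2\subset C^{1/2}$. With $M_j(t)=\mathsf G(t,x_j)u_0$, we get $|V-M_j|+|\partial_t(V-M_j)|\le Cr^{1/2}$ near $x_j$.

Rescale the equation on parabolic cylinders of size comparable to $r$. There $V$ is uniformly bounded in $L^\infty H^2$, and $\partial_tV$ is bounded. The initial data are uniformly smooth and compatible to all orders at $\partial\D$. The $L^q$ and Schauder estimates for strongly parabolic systems bound all derivatives of $V$. Applied to the linear system solved by $\partial_tV$, they give $|\nabla^k\partial_tV|\le Cr^{-k}$. Interpolation gives the remaining bounds with $\gamma=1/4$.
\end{proof}

For the effective material, the construction of \cite{AS} solves
\begin{equation}\label{pen}
\Gamma_u\partial_tu=\Delta u-k(|u|^2-1)u-u\times(u\times h),\qquad\partial_nu=0,\qquad u(0)=u_0,
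\end{equation}
and lets $k\to\infty$. Its solutions $u^k$ satisfy $|u^k|\le1$ and the energy inequality, and hence lie in $L^2H^2$. The following argument is that of \cite{Co,AS}, adapted to time-dependent limits.

\begin{prop}\label{GL}
If a subsequence of $u^k$ converges weakly in $H^1((0,T)\times\D)$ to a frozen solution $V$, then $F(M_j(t))=0$ for all $j$ and $t$.
\end{prop}

\begin{proof}
Compare the energy inequality of $u^k$ with the energy identity of $V$. By lower semicontinuity, the convergence is strong in $H^1$, and the penalty energy tends to zero in $L^1$. Multiply \eqref{pen} by $Y\cdot\nabla u^k$, where $Y\in C_c^\infty((0,T)\times\D,\R^3)$, and pass to the limit. We find that the time integral of the left-hand side of
\begin{equation}\label{stress}
\int_\D\tfrac12|\nabla V|^2\dv Y-\partial_iV\cdot\partial_lV\,\partial_iY_l-(\Gamma_V\partial_tV-h)\cdot(Y\cdot\nabla V)=-\sum_jF(M_j)\cdot Y(x_j)
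\end{equation}
vanishes. The identity \eqref{stress} follows from \eqref{con}, by integrating by parts on $\{r>s\}$ and letting $s\to0$.
\end{proof}

\subsection{The solution selected by the composite}

\begin{definition}
A \emph{weak solution} of \eqref{LLG} is an $\Sp$-valued map $u\in H^1((0,T)\times\D)\cap L^\infty(0,T;H^1)$ with $u(0)=u_0$ such that, for almost every $t$ and all $\varphi\in H^1\cap L^\infty(\D,\R^3)$,
\begin{gather}
\int_\D(\Gamma_u\partial_tu-P_uh)\cdot\varphi+a_\eps\nabla u\cdot\nabla\varphi=\int_\D a_\eps|\nabla u|^2u\cdot\varphi,\label{weak}\\
E_\eps(u(t))+\int_0^t\!\!\int_\D\big(\alpha|\partial_tu|^2-h\cdot\partial_tu\big)\le E_\eps(u_0).\label{ener}
\end{gather}
\end{definition}

Replacing $\varphi$ by $u\times\varphi$ shows that \eqref{weak} is the usual weak formulation, with the Neumann condition. The energy inequality is that of \cite{AS}, whose construction gives such solutions. It is sharper than the bound required in \cite{ABMN}. By weak continuity it holds for every $t$.

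Let $V$ be a frozen solution. Given $C^1$ paths $O_j(t)\in O(3)$, set $\widetilde M_j=O_j^{-1}M_j$ and $\nu(t)=\max_j\|\partial_t\widetilde M_j\|_{C^1(\Sp)}$. Our hypothesis is that, for some choice of these paths,
\begin{equation}\label{small}
\max_j\|\widetilde M_j(0)-\mathrm{id}\|_{C^1(\Sp)}+\int_0^T\nu(t)\,dt\le\delta_0.
\end{equation}
It concerns only the profiles at the singular points, modulo rotations. It holds for short times in Proposition~\ref{exist}. In Example~\ref{ball}, it holds for all $T$ if $h=0$ and $M$ is close to the identity. It also holds if $M$ is the identity, $h$ is constant and $\lambda|h|T$ is small.

For a datum $u_0'$, let $d_\eps(u_0')$ be the supremum of $\|u(t)-V(t)\|$ over $t\le T$ and over \emph{all} weak solutions $u$ of \eqref{LLG} with this datum. Probabilities below are inner probabilities.

\begin{thm}\label{main}
Assume \emph{(H1)--(H3)}. There is $\delta_0=\delta_0(N,\kappa,c_1,c_2)>0$ such that the following holds for every frozen solution $V$ that satisfies \eqref{small}, with $u_0=V(0)$.
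\begin{enumerate}[(a)]
\item There are $C$ and $p_1>0$ such that $\Pb\big(d_\eps(u_0)\le C\sqrt\eps\big)\ge p_1$ for all small $\eps$.
\item If $0\notin\Sigma$, then for every sequence $\eps_k\to0$ we have $\liminf_k\eps_k^{-1/2}d_{\eps_k}(u_0)<\infty$ almost surely.
\item For every $\eta>0$ there is $C$ such that, for all small $\eps$ and with probability at least $1-\eta$, there is a diffeomorphism $\Phi$ of $\overline\D$ with
\[
\|\Phi-\mathrm{id}\|_{C^2}\le C\eps\qquad\text{and}\qquad d_\eps(u_0\circ\Phi)\le C\sqrt\eps.
\]
\end{enumerate}
In particular, suppose that some choice of weak solutions with datum $u_0$ converges in probability in $L^2((0,T)\times\D)$ along a sequence $\eps_k\to0$. If the limit is deterministic, or if $0\notin\Sigma$, then the limit is $V$.
\end{thm}

The origin is special only because it is the fixed point of the dilation $x\mapsto x/\eps$.

\begin{proof}
Take $L=1$ and $b_j\equiv\kappa$, so that $\sA_j=\sA_0$. Take $\cK=O(3)$, and $c_0,\delta_1$ as in Lemma~\ref{model}. Consider a trapping sequence and weak solutions $u$ with data $u_0\circ\Phi$. We claim that eventually
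\begin{equation}\label{claim}
m\big(u(t)-V(t)\circ\Phi\big)<\rho\qquad\text{for all }t\le T.
\end{equation}
Given the claim, fix $K$ and choose pairs $(\delta,R)\to(0,\infty)$ for which Lemma~\ref{prob} applies. For one of these pairs, \eqref{claim} holds for all small $\eps$, all trapping fields and all weak solutions; otherwise we could form a trapping sequence that violates it. The three statements then follow from those of Lemma~\ref{prob}, letting $K\to\infty$ in (b). The last assertion follows from (a), or from (b) along an almost surely convergent subsequence.

The left-hand side of \eqref{claim} is continuous in $t$ and vanishes at $t=0$. If the claim fails, then along a subsequence it reaches $\rho$ at a first time $t_*$. We may assume that $t_*\to t_\infty$, and we work on $[0,t_*]$. Until we pass to the limit, we write $V$ for $V\circ\Phi$. This map satisfies the same bounds, and solves the equation up to an error $O(\eps^{3/4})$ in $L^\infty$.

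Let $\Omega(t,x)$ be smooth in $x$ and equal, near $x_j$, to the angular velocity of $O_j(t)$. Set $\xi=\Omega+V\times(\partial_tV-\Omega\times V)$ and $\Lambda=A|\nabla V|^2$. For small $\delta_0$ and an absolute constant $C_0$,
\begin{equation}\label{xi}
\partial_tV=\xi\times V,\quad r|\nabla\xi|\le C_0\nu(t)+Cr^\gamma,\quad r|\nabla V|\le2+Cr^\gamma,\quad|\partial_t\Lambda|\le2|\nabla V||\nabla\xi|.
\end{equation}
A dot denotes the derivative $\dot Y=\partial_tY-\xi\times Y$. We put $\vartheta_\eps(t)=1+\eps^{-2}\vartheta(t/\eps^2)$, so that $\int_0^T(\vartheta_\eps+t\vartheta_\eps^2)\,dt\le C$.

\emph{Step 1: an approximate solution.} Let complex numbers act on tangent vectors through $\ii=V\times$. Then $\Gamma_V$ acts as $(\lambda+\ii)^{-1}$. With $G_i^j=\zeta_j\partial_iV$, define
\[
U=V+\Xi,\qquad\Xi=\eps\chi_i^jG_i^j.
\]
When a derivative falls on $G$ in such a product, it is understood to fall on both $G$ and $V\times G$. We have $U(0)=u(0)$, and both $\Xi$ and $\dot\Xi$ are tangent. They vanish for $r\le\rho$. For $r>\rho$,
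\begin{equation}\label{Xi}
|\Xi|\le C\min(\eps,\sqrt t)\frac Xr,\qquad|\dot\Xi|\le C\eps\vartheta_\eps\frac Xr,\qquad|\nabla U|\le C\,\frac{X+\sum_j\zeta_j|\nabla\chi^j|}r.
\end{equation}
By \eqref{Xb}, $\eps X/r\to0$ uniformly on $\{r>\rho\}$, and $m(\Xi)\le C\eps^2/\rho=o(\rho)$.

We claim that, for all $\varphi\in H^1(\D,\R^3)$,
\begin{equation}\label{Ueq}
\int g\cdot\varphi+a_\eps\nabla U\cdot\nabla\varphi=\int\Lambda V\cdot\varphi+\langle\cR,\varphi\rangle,\qquad g=\Gamma_V\partial_tU-P_Vh-f,
\end{equation}
where
\begin{equation}\label{res}
\int_0^T\|f\|^2\le C\eps,\qquad\|\cR\|_{(H^1)^*}=o(\sqrt\rho),\qquad\|\partial_t\cR\|_{(H^1)^*}\le o(\sqrt\rho)\,\vartheta_\eps.
\end{equation}
To see this, write $\nabla\chi=\nabla\phi+\nabla(\chi-\phi)$. Apply \eqref{two} to the first part. Integrate the second by parts, using the equation for $\chi$. With the equation for $V$, this gives \eqref{Ueq} with
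\begin{align*}
f&=\Gamma_V(\eps\chi_i^j\partial_tG_i^j)-a_\eps\nabla(\chi_i^j-\phi_i^j)\cdot\nabla G_i^j+O(\eps^{3/4}),\\
\langle\cR,\varphi\rangle&=\int\big((1-\zeta)(a_\eps-A)\nabla V+\eps\sigma_i^j\times\nabla G_i^j+\eps a_\eps\chi_i^j\nabla G_i^j\big)\cdot\nabla\varphi\\
&\quad+(\kappa-1)\int_{r<\rho}\big(\nabla V\cdot\nabla\varphi-|\nabla V|^2V\cdot\varphi\big).
\end{align*}
The last integral vanishes if $V$ is replaced by the cones $M_j$. So this functional and its time derivative are $O(\rho^{1/2+\gamma})$, by \eqref{con} and Hardy's inequality. Next, (T1) gives $\int_{r<\rho}|a_\eps-\kappa|^2r^{-2}=o(\rho)$. All the other terms are bounded by Lemma~\ref{corr} and \eqref{Xb}, since $|\nabla G|+|\nabla\partial_tG|\le C\mu$. This proves \eqref{res}.

\emph{Step 2: the relative energy.} We use a relative energy argument, as in weak-strong uniqueness \cite{DS,DIP}. Put $w=u-V$, $W=u-U$ and
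\[
Q=\frac12\int\big(a_\eps|\nabla W|^2-\Lambda|w|^2\big),\qquad D(t)=\int_0^t\|\dot W\|^2.
\]
The quantity $D$ is finite by Lemma~\ref{corr}. As $V\cdot W=-|w|^2/2$, equation \eqref{Ueq} gives
\[
Q+\langle\cR,W\rangle=E_\eps(u)-E_\eps(U)+\int g\cdot W.
\]
The field $g$ is in $L^2L^2$. By \eqref{Ueq}, it is locally Lipschitz in $t>0$ with values in $(H^1)^*$. We may thus apply the product rule, and differentiating \eqref{Ueq} we obtain
\[
\frac d{dt}\Big(\int g\cdot W-E_\eps(U)\Big)=\int\big(g\cdot\partial_tW-a_\eps\nabla u\cdot\nabla\partial_tU+\partial_t(\Lambda V)\cdot W\big)+\langle\partial_t\cR,W\rangle.
\]
Let $\varphi=\xi\times u+\dot\Xi$. Then
\[
\partial_tU=\varphi-\xi\times W,\qquad\partial_tW=\dot W+\xi\times W,\qquad\partial_tu=\varphi+\dot W,\qquad u\cdot\varphi=w\cdot\dot\Xi.
\]
We use \eqref{weak} with this $\varphi$, and \eqref{Ueq} with the test function $\xi\times W$. The terms $\Lambda V\cdot(\xi\times W)$ and $\Lambda\partial_tV\cdot W$ cancel. We then integrate in time, recalling that $U$ is continuous in $H^1$ at $t=0$, and add \eqref{ener}. The result is
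\begin{equation}\label{rel}
Q(t)+\langle\cR,W\rangle(t)+\alpha D(t)\le\int_0^t(I_1+I_2+I_3+I_4),
\end{equation}
where $e=\Gamma_u\partial_tu-P_uh-g-\Gamma_u\dot W$ and
\begin{align*}
I_1&=-\int e\cdot\dot W,&I_2&=-\int a_\eps|\nabla u|^2\,w\cdot\dot\Xi,\\
I_3&=\langle\partial_t\cR,W\rangle+\langle\cR,\xi\times W\rangle,&I_4&=\int a_\eps\nabla W\cdot(\nabla\xi\times W)-\tfrac12\partial_t\Lambda\,|w|^2.
\end{align*}

\emph{Step 3: a first bound.} On $[0,t_*]$ we have $m(w)\le\rho$ and $m(W)\le\rho+o(\rho)$. In particular $\|W\|^2\le C\rho$. Since $\xi\times W\perp W$, we also have $\|W(t)\|^2\le tD(t)$.

The definition of $e$ and the relation $\partial_tU=\xi\times U+\dot\Xi$ give
\[
|e|\le C|W|+e',\qquad e'=C\big(|\Xi|+|f|+|W||\dot\Xi|+|\Xi||\dot\Xi|\big).
\]
By \eqref{Xi}, $\int|W|^2|\dot\Xi|^2\le o(1)\,t\vartheta_\eps^2D(t)$ and $\int|\Xi|^2|\dot\Xi|^2\le Ct\vartheta_\eps^2\,\eps^2/\rho$. Hence
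\begin{equation}\label{eb}
\int_0^t\|e'\|^2\le o(1)D(t)+o(\rho),\qquad\int_0^tI_1\le\frac\alpha2D(t)+C\int_0^t\|W\|^2+o(\rho).
\end{equation}
For $I_2$, use $|\nabla u|^2\le2|\nabla W|^2+2|\nabla U|^2$. The first part is at most $o(1)\vartheta_\eps\|\nabla W\|^2$. For the second, take $l\ge2$ whose conjugate exponent $l'$ satisfies $2l'\le p$. H\"older's inequality, the bound $|w|\le2$, Lemma~\ref{corr} and \eqref{Xb} give
\[
\int|\nabla U|^2|w||\dot\Xi|\le C\eps\vartheta_\eps\Big(\int\frac{|w|^l}{r^2}\Big)^{1/l}\Big(\int_{r>\rho}\frac{X^{3l'}}{r^{3+1/(l-1)}}\Big)^{1/l'}\le C\eps\vartheta_\eps.
\]
With \eqref{res} and \eqref{xi}, we thus have
\[
|I_2|+|I_3|\le o(1)\,\vartheta_\eps\big(\|\nabla W\|^2+\rho\big),\qquad|I_4|\le C\big(\|\nabla W\|^2+\rho\big).
\]
Also $Q\ge\frac{c_1}2\|\nabla W\|^2-C\rho$. Gronwall's lemma in \eqref{rel} therefore gives, on $[0,t_*]$,
\begin{equation}\label{apr}
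\|W\|_{H^1}^2+D\le C\rho,\qquad Q(t)\le\int_0^t\big(I_4+C\|W\|^2\big)+o(\rho).
\end{equation}
The constants here depend on $V$ and $T$, so this bound is still far above the barrier.

\emph{Step 4: the error is negligible at the macroscopic scale.} We show that
\begin{equation}\label{L2}
\sup_{t\le t_*}\|W(t)\|^2=o(\rho).
\end{equation}
Extend $W$ by its value at $t_*$ for later times. By \eqref{apr}, a subsequence of $W/\sqrt\rho$ converges in $C([0,T],L^2)$ to some $Z\in L^\infty H^1\cap H^1L^2$. We have $Z(0)=0$, and $Z$ is tangent on $[0,t_\infty]$. Subtracting \eqref{Ueq} from \eqref{weak} gives
\begin{equation}\label{diff}
\int(\Gamma_u\dot W+e)\cdot\varphi+a_\eps\nabla W\cdot\nabla\varphi=\int\big(a_\eps|\nabla u|^2u-\Lambda V\big)\cdot\varphi-\langle\cR,\varphi\rangle.
\end{equation}
Let $Y$ be smooth with compact support in $(0,t_\infty)\times(\overline\D\setminus\Sigma)$. Put $\varphi_0=Y\times V$, and take
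\[
\varphi=Y\times u+\eps\phi_i^j\zeta_j\,\partial_iY\times V.
\]
The second term is uniformly $O(\eps^{3/4})=o(\sqrt\rho)$. So the right-hand side of \eqref{diff} is $\int\Lambda w\cdot\varphi_0+o(\sqrt\rho)$.

On the support of $Y$, both $\nabla W$ and $\zeta_j\nabla(\chi^j-\phi^j)$ tend to zero in $L^2L^2$. Therefore $\nabla\varphi=\nabla\varphi_0+\nabla\phi_i^j\,\zeta_j\partial_i\varphi_0+o(1)$ in $L^2L^2$. By \eqref{two} with $v=\varphi_0$,
\[
\iint a_\eps\nabla W\cdot\nabla\varphi=\iint\nabla W\cdot\nabla\varphi_0+o(\sqrt\rho).
\]
Divide \eqref{diff} by $\sqrt\rho$ and pass to the limit, using \eqref{eb}. For almost every $t<t_\infty$ we get
\[
\int\Gamma_V\partial_tZ\cdot\varphi_0+\nabla Z\cdot\nabla\varphi_0-|\nabla V|^2Z\cdot\varphi_0=\int e_0\cdot\varphi_0,\qquad|e_0|\le C|Z|.
\]
By density, this holds for all tangent $\varphi_0\in H^1$. The choice $\varphi_0=\lambda Z-V\times Z$ gives
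\[
\frac12\frac d{dt}\|Z\|^2+\lambda\cQ_V(Z)\le C\|Z\|^2-\int\sum_i(\partial_iV\cdot Z)\big(\partial_iV\cdot(Z\times V)\big).
\]
The last integrand vanishes when $V$ is a M\"obius cone, by conformality. So it is $O(r^{\gamma-2}|Z|^2)$, and it is absorbed by means of \eqref{gar}. Gronwall's lemma gives $Z=0$, which proves \eqref{L2}.

\emph{Step 5: conclusion.} By \eqref{L2} and $m(W)\le C\rho$, we have $\int r^{\gamma-2}|W|^2=o(\rho)$, and the same holds for $w$. The terms $Cr^\gamma$ in \eqref{xi} are thus negligible, and
\[
|I_4|\le C_1\nu(t)\big(\|\nabla W\|^2+\rho\big)+o(\rho),\qquad Q\ge\frac{c_1}2\|\nabla W\|^2-2\rho-o(\rho),
\]
where $C_1$ depends only on $c_2$. Suppose that $C_1\delta_0\le c_1/4$. Taking the supremum over time in \eqref{apr} and using \eqref{small}, we obtain
\[
Q(t_*)\le C_2\delta_0\rho+o(\rho),\qquad C_2=C_2(c_1,c_2).
\]
On the other hand, if $\delta_0$ is small in terms of $\delta_1$, then \eqref{small} and \eqref{con} show that Proposition~\ref{barrier} applies at time $t_*$, with $Z=0$. It gives $2Q(t_*)\ge Nc_0\rho-o(\rho)$. For $\delta_0<Nc_0/(2C_2)$ this is a contradiction, and \eqref{claim} is proved.
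\end{proof}

\section*{Conclusion}

Once Bloch points are present, a random composite does not behave like the homogeneous magnet with the same effective coefficient. Example~\ref{ball} is the simplest instance: a hedgehog in a ball, under a uniform field, over a short time interval. In the composite, the only possible deterministic limit keeps its singularity at the centre. In the effective material, no solution obtained by penalization coincides with this limit. At equilibrium, an arbitrarily small contrast suffices to hold any conical singularity of degree $\pm1$.

Several questions remain open. For a fixed datum we have identified the only possible limit, but we have not proved that the whole family converges. The dynamical theorem requires \eqref{small}, and it does not describe the creation of Bloch points. Singularities of higher degree, anisotropic exchange and the stray field are not treated.

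\begin{thebibliography}{99}
\bibitem{ACJ} R. Abeyaratne, C. Chu, R. D. James, Kinetics of materials with wiggly energies, \emph{Phil. Mag. A} 73 (1996).
\bibitem{ABMN} F. Alouges, A. de Bouard, B. Merlet, L. Nicolas, Stochastic homogenization of the Landau-Lifshitz-Gilbert equation, arXiv:1902.05743.
\bibitem{AD} F. Alouges, G. Di Fratta, Homogenization of composite ferromagnetic materials, \emph{Proc. R. Soc. A} 471 (2015).
\bibitem{AS} F. Alouges, A. Soyeur, On global weak solutions for Landau-Lifshitz equations: existence and nonuniqueness, \emph{Nonlinear Anal.} 18 (1992), 1071--1084.
\bibitem{AKM} S. Armstrong, T. Kuusi, J.-C. Mourrat, \emph{Quantitative stochastic homogenization and large-scale regularity}, Springer, 2019.
\bibitem{BCGS} F. Bethuel, J.-M. Coron, J.-M. Ghidaglia, A. Soyeur, Heat flows and relaxed energies for harmonic maps, in \emph{Nonlinear diffusion equations and their equilibrium states 3}, Birkh\"auser, 1992.
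\bibitem{Bo} J.-C. Bourgoin, The minimality of the map $x/|x|$ for weighted energy, arXiv:math/0604038.
\bibitem{BCL} H. Brezis, J.-M. Coron, E. H. Lieb, Harmonic maps with defects, \emph{Comm. Math. Phys.} 107 (1986), 649--705.
\bibitem{CLS} J. Chen, J.-G. Liu, Z. Sun, Homogenization of the Landau-Lifshitz-Gilbert equation with natural boundary condition, arXiv:2206.10948.
\bibitem{Co} J.-M. Coron, Nonuniqueness for the heat flow of harmonic maps, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 335--344.
\bibitem{Da} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.
\bibitem{DDI} E. Davoli, L. D'Elia, J. Ingmanns, Stochastic homogenization of micromagnetic energies and emergence of magnetic skyrmions, \emph{J. Nonlinear Sci.} 34 (2024).
\bibitem{DIP} G. Di Fratta, M. Innerberger, D. Praetorius, Weak-strong uniqueness for the Landau-Lifshitz-Gilbert equation in micromagnetics, \emph{Nonlinear Anal. Real World Appl.} 55 (2020).
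\bibitem{Do} M. Dos Santos, The Ginzburg-Landau functional with a discontinuous and rapidly oscillating pinning term. Part II, arXiv:1104.4255.
\bibitem{DS} E. Dumas, F. Sueur, On the weak solutions to the Maxwell-Landau-Lifshitz equations and to the Hall-magneto-hydrodynamic equations, \emph{Comm. Math. Phys.} 330 (2014).
\bibitem{GO} A. Gloria, F. Otto, The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations, arXiv:1510.08290.
\bibitem{HM} R. Hardt, L. Mou, Harmonic maps with fixed singular sets, \emph{J. Geom. Anal.} 2 (1992).
\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, \emph{Homogenization of differential operators and integral functionals}, Springer, 1994.
\bibitem{KT} S. K. Kim, O. Tchernyshyov, Pinning of a Bloch point by an atomic lattice, arXiv:1301.6452.
\bibitem{KS} R. V. Kohn, P. Sternberg, Local minimisers and singular perturbations, \emph{Proc. Roy. Soc. Edinburgh A} 111 (1989).
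\bibitem{LR} L. Leitenmaier, O. Runborg, Homogenization of the Landau-Lifshitz equation, arXiv:2012.12567.
\bibitem{Li} F.-H. Lin, A remark on the map $x/|x|$, \emph{C. R. Acad. Sci. Paris} 305 (1987).
\bibitem{LY} F.-H. Lin, X. Yan, A type of homogenization problem, \emph{Discrete Contin. Dyn. Syst.} 9 (2003), 1--30.
\bibitem{Lu} A. Lunardi, \emph{Analytic semigroups and optimal regularity in parabolic problems}, Birkh\"auser, 1995.
\end{thebibliography}

\end{document}
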